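\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathsf U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\risk}{\mathfrak R}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\title{Cumulant Tensor Estimation Below the Detection Threshold:\\ The Reverse Gap at Constant Signal Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Han and Zhang showed that, for order-$d$ cumulant tensors in spectral norm, efficient detection can be harder than efficient estimation. Their gap occurs at vanishing signal strength and at sample sizes polynomially above $p^{d/2}$. We extend it to constant signal strength and sample sizes below $p^{d/2}$, for every $d\ge3$. For distributions with a bounded log-Sobolev constant, a class that contains their hard instances, we give a polynomial-time estimator that is consistent whenever $n\ge p^{d/2-o(1)}$. Under their low-degree conjecture this range is optimal. For $d\ge4$ and $n\le p^{d/2}/\operatorname{polylog}p$, the error is of order $\log(p^{d/2}/n)/\log p$. This rate is optimal among low-degree polynomial estimators and, under a stronger conjecture, among all polynomial-time estimators. Under the latter conjecture, the log-Sobolev assumption cannot be weakened to sub-Gaussianity.
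\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ observations in $\R^p$ with order-$d$ cumulant tensor $K$, where $d\ge3$. Tang, Han and Zhang \cite{THZ} proved that the minimax spectral-norm error over sub-Gaussian laws is $\sqrt{p/n}\wedge1$. Their bound for the sample cumulant tensor has the additional term
\[
\gamma:=p^{d/2}/n .
\]
Under a low-degree conjecture, they also showed that signals of size $\sqrt{\gamma/\operatorname{polylog}p}$ cannot be detected efficiently. When $\gamma$ is polynomially small, such signals exceed the estimation error. This is their reverse detection--estimation gap. For $\gamma\to\infty$ they conjectured that no efficient estimator is consistent over the sub-Gaussian class \cite[Conjecture 2]{THZ}. Detection and consistent estimation would then have the same computational threshold.

The term $\gamma$ arises because each observation puts a spike $X_i^{\otimes d}/n$ into the sample tensor. We avoid the spikes by estimating a polynomial in $K$ that is close to $K$ but has no linear term. Its monomials are tensor networks, chosen so well connected that the contribution of any one observation is spread over many directions. The resulting error is governed by
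\[
\delta:=\frac{\log(\gamma\log p)}{\log p},\qquad n\le p^{d/2}.
\]

\paragraph{Overview of contributions.}
\mbox{}\smallskip

\noindent\textbf{(i) Estimation below the detection threshold.}
Over log-Sobolev distributions, a polynomial-time estimator has error $O(\delta)$ for $d\ge4$ and $O((\log(2+1/\delta))^{-1/8})$ for $d=3$ (Theorem~\ref{thm:upper}). It is therefore consistent for $n=p^{d/2-o(1)}$, at odd and even orders alike. This result is unconditional.

\smallskip\noindent\textbf{(ii) The reverse gap at constant signal strength.}
Under the conjecture of \cite{THZ}, a constant signal cannot be detected efficiently at $n=p^{d/2}/(\log p)^{8d+1}$, although our estimator is consistent there. Under the same conjecture, efficient consistent estimation is impossible at $n\le p^{d/2-\varepsilon}$ (Theorem~\ref{thm:range} and Corollary~\ref{cor:gap}).

\smallskip\noindent\textbf{(iii) The optimal rate.}
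For $d\ge4$ and $\gamma\ge(\log p)^C$, the rate $\delta$ cannot be improved by low-degree polynomials. Under a one-sided low-degree conjecture, it cannot be improved in polynomial time (Theorem~\ref{thm:rate}).

\smallskip\noindent\textbf{(iv) The sub-Gaussian class.}
Under the one-sided conjecture, the expected error over all sub-Gaussian laws is bounded away from zero once $\log\gamma\ge C(\log\log p)^2$ for $d\le4$, or $\log\gamma\ge C\sqrt{\log p\log\log p}$ for $d\ge5$ (Theorem~\ref{thm:subg}). So the conjecture of \cite{THZ} on consistent estimation holds for expected error up to these factors, and (i) does not extend to that class.

\medskip
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:upper} constructs the estimator, and Section~\ref{sec:lower} states the lower bounds. Section~\ref{sec:open} lists what we do not prove. Proofs are in Appendix~\ref{app:proofs} and auxiliary lemmas in Appendix~\ref{app:lemmas}.

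\subsection{Related Work}

\paragraph{Reverse gaps}
The closest work is \cite{THZ}. Its sequel \cite{THZ2} derives hardness of norm approximation from the same gap, at $n\asymp p^{d-1}$. Neither paper gives an efficient consistent estimator below $p^{d/2}$ or a computational lower bound for estimation.

\paragraph{Polynomial approximation and tensor networks}
Estimating a polynomial approximation without bias is a standard method for nonsmooth functionals \cite{LNS,CL}; see \cite{KV} for spectral moments. We apply it to the identity map. Tensor networks are used as algorithms in \cite{MW} and as a basis of invariant polynomials in \cite{KMW}. Our use of the cube is related to the reflection arguments for graph norms in \cite{CLee}.

\paragraph{Polynomial chaos}
The root-of-unity formula for cumulants is due to Good \cite{Good}. Iterating a Sobolev inequality to control polynomials follows \cite{AW}. Bounding a matrix chaos by its flattenings follows \cite{HT,BLNH}.

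\paragraph{Computational hardness}
Quantitative and one-sided forms of the low-degree conjecture appear in \cite{MW2,Li,DHSS}, the last two in reductions from detection to estimation. General forms of the conjecture are false \cite{BHJK,Mao}. We therefore assume it only for specific Gaussian-smoothed models.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation}
We write $\|T\|=\sup\langle T,u_1\otimes\dots\otimes u_d\rangle$, over real unit vectors, for the spectral norm. We write $\|T\|_F$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the matrix operator norm. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, also for complex tensors. An \emph{unfolding} arranges a tensor as a matrix, with a nonempty proper subset of the modes indexing the rows. Its operator norm is at least the spectral norm. A symmetric tensor is \emph{traceless} if contracting two of its modes gives zero.

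Let $Q=N(0,I_p)$. The Ornstein--Uhlenbeck operator $\U_\rho$ sends the law of $X$ to that of $\rho X+\sqrt{1-\rho^2}\,G$, with $G\sim Q$ independent. On functions, it multiplies the Hermite component of degree $l$ by $\rho^l$.

Algorithms use real arithmetic and may draw Gaussian variables. Sample sizes $n=n_p$ are computable in time polynomial in $p$, and $p$ is large.

\paragraph{Distribution classes}
Fix $\alpha\ge2$. Let $\cL_p$ be the class of laws on $\R^p$ satisfying
\[
\operatorname{Ent}(f^2)\le2\alpha\,\E|\nabla f|^2\quad\text{for all smooth }f.
\]
Constants $c,C$ depend only on $d$ and $\alpha$, and on the constants in any conjecture that is assumed. The inequality tensorizes and implies the Poincar\'e inequality. By \cite{HS}, it holds if the density with respect to $Q$ takes values in an interval $[b,\alpha b]$. For a suitable $\alpha$, the class $\cL_p$ thus contains the hard instances of \cite{THZ}, as well as all strongly log-concave laws with a given curvature bound.

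As in \cite{THZ}, $\cF_p$ is the class of laws with $\E e^{\langle v,X\rangle^2/4}\le2$ for all unit vectors $v$. Laws whose density with respect to $Q$ lies in $[2/3,4/3]$ belong to both classes. For a class $\mathcal C$ and $s\in\{1,2\}$, put
\[
\risk_s(\widehat K;\mathcal C)=\sup_{P\in\mathcal C}\big(\E_P\|\widehat K-K(P)\|^s\big)^{1/s}.
\]

\paragraph{Block estimators}
Let $\omega=e^{2\pi i/d}$, $Y=\sum_{j=1}^d\omega^jX_j$ and $\xi=Y^{\otimes d}/d$. The order-$r$ cumulant tensor of $Y$ is $\sum_j\omega^{jr}$ times that of $X$. Hence
\begin{equation}\label{eq:good}
\E Y^{\otimes r}=0\quad(1\le r<d),\qquad \E\xi=K .
\end{equation}
A \emph{block estimator of size $m$} is the average of $m$ independent copies of $\xi$. It uses $dm$ observations. By Lemma~\ref{lem:moments}, there is a constant $B\ge1$ that bounds the operator norm of every unfolding of $K(P)$ for $P\in\cL_p$.

\section{Efficient Estimation Below the Detection Threshold}\label{sec:upper}

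\subsection{Tensor Networks of Block Estimators}

A \emph{network} $\Gamma$ is a loopless multigraph on $\{0,1,\dots,k\}$ in which every vertex meets exactly one edge of each colour $1,\dots,d$. Place a tensor $T_v$ at each vertex $v\ge1$, and contract mode $l$ along the edges of colour $l$. The edges at the \emph{root} $0$ stay open, so the result $\Gamma(T_1,\dots,T_k)$ is a tensor of order $d$. We abbreviate $\Gamma(T,\dots,T)$ to $\Gamma(T)$.

Put $\kappa=3$ if $d=3$ and $\kappa=2\lfloor d/2\rfloor$ otherwise. Call $\Gamma$ \emph{admissible} if it is $\kappa$-edge-connected and, for every $v\ge1$, some cycle through the root avoids $v$. Two parallel edges count as a cycle. The identity map, which is the network with $k=1$, is not admissible.

\begin{proposition}[Error of an admissible network]\label{prop:network}
Let $P\in\cL_p$, let $\Gamma$ be admissible, and let $\widehat K_1,\dots,\widehat K_k$ be independent block estimators of size $m\le p^{d/2}$. With $\gamma_m=p^{d/2}/m$,
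\[
\Big(\E\big\|\Re\Gamma(\widehat K_1,\dots,\widehat K_k)-\Gamma(K)\big\|^2\Big)^{1/2}\le(\gamma_mk\log p)^{Ck}\,p^{-1/10}.
\]
\end{proposition}

The factor $p^{-1/10}$ lets us use networks with about $1/\delta$ vertices. It remains to approximate the identity by admissible networks.

\subsection{The Estimator}

Let $c_*>0$ be a small constant. If $c_*/\delta<9$, set $\widehat K=0$. Otherwise let $D$ be the largest odd integer at most $c_*/\delta$. Form independent block estimators $\widehat K_1,\dots,\widehat K_D$ of size $m=\lfloor n/(dD)\rfloor$.

\paragraph{Orders $d\ge4$}
Identify a tensor with the unfolding whose rows are indexed by the first $\lfloor d/2\rfloor$ modes. Let $\mathsf T_D$ be the Chebyshev polynomial, and define $a_3,a_5,\dots,a_D$ by
\begin{equation}\label{eq:cheb}
(-1)^{(D-1)/2}\frac BD\,\mathsf T_D(x/B)=x-\sum_{k=3,5,\dots,D}a_kx^k .
\end{equation}
With $\top$ the transpose without conjugation, set
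\[
\widehat K=\Re\sum_{k=3,5,\dots,D}a_k\,\widehat K_1\widehat K_2^\top\widehat K_3\cdots\widehat K_{k-1}^\top\widehat K_k .
\]

\paragraph{Order $d=3$}
Here the matrix products above are only $2$-edge-connected, so we use a nonlinear iteration. Let $\mathsf C$ be the network given by the cube $\{0,1\}^3$, with edges coloured by direction. Put $\widehat T_0=\widehat K_1/B$ and
\[
\widehat T_{t+1}=\widehat T_t-\mathsf C\big(\widehat T_t^{(1)},\dots,\widehat T_t^{(7)}\big),
\]
where the $\widehat T_t^{(i)}$ are copies of $\widehat T_t$ computed from fresh blocks. Thus $\widehat T_t$ uses $8^t$ blocks. With $\tau=\lfloor\log_8D\rfloor$, set
\[
\widehat K=\frac{B}{\tau+1}\sum_{t=0}^{\tau}\Re\big(\widehat T_0-\widehat T_t\big).
\]

\begin{theorem}[Upper bound]\label{thm:upper}
Let $d\ge3$ and $n\le p^{d/2}$. The estimator $\widehat K$ is computable in $p^{O(d)}$ operations. Its entries are polynomials of degree $O(\log p)$ in the data, and
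\[
\risk_2(\widehat K;\cL_p)\le
\begin{cases}
C\delta,& d\ge4,\\
C\,[\log(2+1/\delta)]^{-1/8},& d=3.
\end{cases}
\]
\end{theorem}

For $n>p^{d/2}$ one may discard observations. Hence $\widehat K$ is uniformly consistent over $\cL_p$ whenever $n\ge p^{d/2-o(1)}$.

\section{Computational Limits}\label{sec:lower}

For a testing problem with null $Q^{\otimes n}$ and likelihood ratio $L$, let $\|L_{\le D}\|$ be the $L^2(Q^{\otimes n})$ norm of the projection of $L$ onto polynomials of degree at most $D$.

\subsection{The Reverse Gap at Constant Signal Strength}

We recall the testing problem of \cite[Section 4.2]{THZ}, with their parameter $a$ equal to $1$. A direction $u$ is drawn uniformly from $\{\pm p^{-1/2}\}^p$. The observations are then i.i.d.\ from a law $P_u$. We use the following facts from \cite[Section 4.2, Lemma 1 and its proof]{THZ}.
\begin{enumerate}
\item The density $dP_u/dQ$ lies between two positive constants.
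\item The moments of $P_u$ of order below $d$ are Gaussian, and $K(P_u)=\lambda u^{\otimes d}$ for a constant $\lambda\neq0$.
\item $\|L_{\le D}\|^2\le1+\sum_{l=1}^D(Cl^4\gamma^{-1/d})^l$.
\end{enumerate}

\begin{conjecture}[{\cite[Conjecture 1]{THZ}}]\label{conj:A}
There is $c>0$ with the following property. If $n\le p^{O(1)}$ and $\|L_{\le c\log^2p}\|=O(1)$ in this problem, then no randomized polynomial-time test has both error probabilities tending to zero.
\end{conjecture}

\begin{theorem}[Estimation lower bound from detection]\label{thm:range}
Assume Conjecture~\ref{conj:A}, and let $\gamma\ge(\log p)^{17d}$. No randomized polynomial-time estimator satisfies $\risk_1(\widehat K;\cL_p)=o(\delta^2)$.
\end{theorem}

The proof never evaluates a spectral norm. It tests whether the estimator responds to the data as a low-degree polynomial would.

\begin{corollary}[Reverse gap at constant signal strength]\label{cor:gap}
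Assume Conjecture~\ref{conj:A}, and take $\alpha$ large enough that $P_u\in\cL_p$.
\begin{enumerate}
\item Let $p^{d/2-o(1)}\le n\le p^{d/2}/(\log p)^{8d+1}$. No polynomial-time test detects the constant signal $\|K(P_u)\|=|\lambda|$ with vanishing errors, whereas $\risk_2(\widehat K;\cL_p)\to0$.
\item Let $n\le p^{d/2-\varepsilon}$ for a fixed $\varepsilon>0$. No polynomial-time estimator has $\risk_1(\cdot\,;\cL_p)\to0$.
\end{enumerate}
\end{corollary}

The first part follows from fact 3 and Theorem~\ref{thm:upper}. The second follows from Theorem~\ref{thm:range}, since $\delta\asymp1$ in that range.

\subsection{The Optimal Rate}

An \emph{$r$-model} is a law $P_0\otimes N(0,I_{p-r})$, where $P_0$ has a bounded density with respect to $N(0,I_r)$ and Gaussian moments of all orders below $d$. Sequences of models are always assumed to have uniformly bounded sub-Gaussian norms. The \emph{hidden version} of a model consists of $n$ independent draws from it, all multiplied by the same Haar orthogonal matrix.

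\begin{conjecture}[One-sided low-degree conjecture]\label{conj:B}
There is $C_0\ge3$ with the following property. Let $P$ be a sequence of $r$-models with $r\le\gamma^{1/(4d)}$, and let the alternative be the hidden version of $\U_{1/2}P$. Suppose $\|L_{\le D}\|=O(1)$ for $D=(\log p)^{C_0}$. Then every test that runs in time $\exp(O(\log^3p))$ and has type I error $p^{-\omega(1)}$ has power $p^{-\omega(1)}$.
\end{conjecture}

This asks more than Conjecture~\ref{conj:A}: it concerns more models, longer running times, and tests of small power. Lemma~\ref{lem:ldlr} verifies its low-degree premise in the ranges we use.

\begin{theorem}[Rate lower bound]\label{thm:rate}
There are constants $c,C>0$ such that the following hold for $\gamma\ge(\log p)^C$ and all large $p$.
\begin{enumerate}
\item Every estimator whose entries are polynomials of degree at most $\log^2p$ has $\risk_2(\cdot\,;\cL_p)\ge c\delta$.
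\item Under Conjecture~\ref{conj:B}, every randomized polynomial-time estimator has $\risk_1(\cdot\,;\cL_p)\ge c\delta$.
\end{enumerate}
\end{theorem}

For $d\ge4$, Theorems~\ref{thm:upper} and~\ref{thm:rate} match. In particular, at $n=p^{d/2-\varepsilon}$ the optimal error is of order $\varepsilon$.

\subsection{The Sub-Gaussian Class}

The unfoldings of a sub-Gaussian cumulant tensor need not be bounded. The next result shows that this obstructs all efficient estimators, not only ours.

\begin{theorem}[Lower bound over sub-Gaussian laws]\label{thm:subg}
Assume Conjecture~\ref{conj:B}. There are constants $c,C>0$ such that, if
\[
\log\gamma\ge
\begin{cases}
C(\log\log p)^2,&d\in\{3,4\},\\
C\sqrt{\log p\,\log\log p},&d\ge5,
\end{cases}
\]
then every randomized polynomial-time estimator has $\risk_1(\cdot\,;\cF_p)\ge c$ for all large $p$.
\end{theorem}

Both ranges include sample sizes $p^{d/2-o(1)}$, at which Theorem~\ref{thm:upper} gives consistency over $\cL_p$.

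\section{Open Problems}\label{sec:open}

For $d=3$ we determine the range of consistency over $\cL_p$, but our upper and lower bounds on the rate do not match. For $d\ge4$ they match only when $\gamma$ exceeds a power of $\log p$.

We do not decide Conjectures 2 and 3 of \cite{THZ} as stated, since they concern $\cF_p$. Theorem~\ref{thm:upper} shows that the first fails over $\cL_p$. Theorem~\ref{thm:subg} proves a conditional version over $\cF_p$, for expected error rather than error in probability, and with a subpolynomial loss in $n$. It would be useful to remove that loss as far as possible, and to derive Theorems~\ref{thm:rate} and~\ref{thm:subg} from Conjecture~\ref{conj:A} alone.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:network}}

The proof has three ingredients: a telescoping sum, operator-norm bounds obtained by counting edge-disjoint paths, and Bernstein's inequality after truncation.

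\medskip\noindent\textbf{Step 1: Telescoping.}
Let $\mathcal M_v$ be the linear map $T\mapsto\Gamma(\widehat K_1,\dots,\widehat K_{v-1},T,K,\dots,K)$, regarded as a $p^d\times p^d$ matrix. It is independent of $\widehat K_v$, and
\[
\Gamma(\widehat K_1,\dots,\widehat K_k)-\Gamma(K)=\sum_{v=1}^k\mathcal M_v(\widehat K_v-K).
\]
Put $q=\lceil Ck\log p\rceil$ and $H=C\gamma_mq^d$. Let $\xi$ be independent of $\mathcal M_v$. We claim that
\begin{equation}\label{eq:two}
\big\|\,\|\mathcal M_v\|_{\rm op}\big\|_{L^{2q}}\le H^kp^{(d-\kappa)/2},\qquad
\big\|\,\|\Re\mathcal M_v(\xi-K)\|\,\big\|_{L^{2q}}\le H^kp^{(d-1)/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: Proof of \eqref{eq:two}.}
We specify matrices by labelling edge ends as \emph{row} or \emph{column}.

For the first bound, label the ends at $0$ as row and those at $v$ as column. By Menger's theorem there are $\ell=\kappa$ edge-disjoint paths from $0$ to $v$.

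For the second bound, take a cycle through $0$ that avoids $v$. Label one of its two ends at $0$ as row, and the other $d-1$ ends at $0$ as column. It suffices to bound this unfolding. The cycle is a path from a row end to a column end, and we set $\ell=1$. Lemma~\ref{lem:flat} with $m=1$ removes the tensor $\xi-K$ at $v$, at the cost of considering all labellings of the ends at $v$.

In both cases write $\widehat K_w=K+(\widehat K_w-K)$ for $w<v$, and expand into at most $2^k$ terms. Fix a term, and let $S$ be the set of vertices that carry a centered block. Apply Lemma~\ref{lem:flat} to these vertices one at a time, conditionally on the others. Up to a factor $(Cq)^{dk}$, it remains to bound
\begin{equation}\label{eq:flat}
m^{-(|S|+M)/2}\,\|W\|_{\rm op}
\end{equation}
for every labelling of the ends at $S$. Here $M$ counts the vertices of $S$ at which both labels occur. The matrix $W$ is deterministic. It is obtained by deleting $S\cup\{0,v\}$ and leaving the $d(|S|+2)$ labelled ends open.

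The matrix $W$ is a tensor product of \emph{pieces}. A piece is either an edge between two deleted vertices or a connected component $\mathcal C$ of the remaining vertices, all of which carry $K$. Every piece has at least two open ends. Call it \emph{mixed} if both labels occur among them, and \emph{pure} otherwise. A mixed edge has norm $1$ and a pure edge has norm $\sqrt p$.

A mixed component has norm at most $B^{|\mathcal C|}$. To see this, join its row ends to a new vertex $s$ and its column ends to a new vertex $t$, and add the edge $st$. Since $\kappa>d/2$, the graph $\Gamma$ has no cut vertex. So for $w\in\mathcal C$, every component of $\mathcal C-w$ has an open end, and the new graph is $2$-connected. By the $st$-numbering theorem \cite{LEC}, its vertices can be ordered from $s$ to $t$ so that each vertex of $\mathcal C$ has an earlier and a later neighbour. The piece is then a product of $|\mathcal C|$ matrices, each an unfolding of $K$ tensored with an identity. This proves the bound. Relabelling one end shows that a pure component has norm at most $B^{|\mathcal C|}\sqrt p$.

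Let $h$ be the total number of ends of mixed pieces. There are at most $(d(|S|+2)-h)/2$ pure pieces. Along each of the $\ell$ paths the label changes, either across a mixed piece or across one of the $M$ vertices. Each change uses two ends, and the paths are edge-disjoint, so $h+dM\ge2\ell$. Since $m^{-1/2}=\gamma_m^{1/2}p^{-d/4}$, the quantity \eqref{eq:flat} is at most
\[
(B\gamma_m)^k\,p^{-d(|S|+M)/4}\,p^{(d(|S|+2)-h)/4}\le(B\gamma_m)^kp^{(d-\ell)/2}.
\]
This proves \eqref{eq:two}.

\medskip\noindent\textbf{Step 3: Concentration.}
Condition on $\mathcal M_v$. Put
\[
\eta=\Re\mathcal M_v(\xi-K),\qquad \Lambda=\|\mathcal M_v\|_{\rm op},\qquad b=e\,\big\|\,\|\eta\|\,\big\|_{L^{2q}},\qquad \eta'=\eta\mathbf 1_{\{\|\eta\|\le b\}}.
\]
Then $\E\|\eta-\eta'\|^2\le b^2e^{-2q}$. Fix unit vectors $u_1,\dots,u_d$ and let $z=\langle\eta',u_1\otimes\dots\otimes u_d\rangle$. For an integer $j\ge2$, put $s=2+2(j-2)/d\le j$. Lemma~\ref{lem:moments} gives
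\[
\E|z|^j\le b^{j-s}(C\Lambda)^ss^{ds/2}\le C^jj!\,\Lambda^2\big(\Lambda^{2/d}b^{1-2/d}\big)^{j-2}.
\]
This is Bernstein's moment condition. Apply Bernstein's inequality to the average of $m$ copies of $z$, and take a union bound over a product of $1/(2d)$-nets, which has $e^{Cp}$ points. The conditional $L^2$ norm of $\|\Re\mathcal M_v(\widehat K_v-K)\|$ is then at most
\[
C\Big(\Lambda\sqrt{p/m}+\Lambda^{2/d}b^{1-2/d}\,p/m+be^{-q}\Big).
\]
Now use \eqref{eq:two} and H\"older's inequality. The third term is negligible. Apart from a factor $C\gamma_mH^k$, the first two are powers of $p$ with exponents
\[
\frac{2(d-\kappa)+2-d}{4}\qquad\text{and}\qquad\frac{2(d-\kappa)+2-d}{2d}.
\]
Either $\kappa=d\ge3$, or $\kappa=d-1$ and $d\ge5$. So both exponents are at most $-1/10$. Summing over $v$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

If $c_*/\delta<9$, the error is at most $B$ and the bound holds. Otherwise $m\ge1$, $D\le\log p$ and $\gamma_m\le2dD\gamma$. The claims on degree and running time follow from the definitions.

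Suppose that $\widehat K$ is a linear combination of real parts of admissible networks, each evaluated on at most $D$ distinct blocks, with coefficients of total size at most $B3^D$. Let $F(K)$ be the same combination evaluated at $K$. For small $c_*$, Proposition~\ref{prop:network} gives
\[
\big(\E\|\widehat K-F(K)\|^2\big)^{1/2}\le(\gamma\log p)^{CD}p^{-1/10}\le p^{Cc_*-1/10}\le p^{-1/20}.
\]
This is smaller than the asserted bounds. It remains to check the supposition and to bound $\|K-F(K)\|$.

\medskip\noindent\textbf{Orders $d\ge4$.}
The term of degree $k$ is a cycle on $k+1\ge4$ vertices whose edge multiplicities alternate between $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Its edge connectivity is $2\lfloor d/2\rfloor$. The root is joined by parallel edges to two different vertices, so the network is admissible. The coefficients of $\mathsf T_D$ have total size at most $3^D$, so $\sum_k|a_k|\le3^D$. The unfolding of $K-F(K)$ is obtained by applying the polynomial \eqref{eq:cheb} to the singular values of $K$, which lie in $[0,B]$. Hence $\|K-F(K)\|\le B/D\le C\delta$.

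\medskip\noindent\textbf{Order $d=3$: admissibility.}
By multilinearity, $\widehat T_t$ is a signed sum of $N_t$ networks in the tensors $\widehat K_i/B$, where $N_0=1$ and $N_{t+1}=N_t+N_t^7$. Thus $N_t\le2^{8^t}\le2^D$. Each network uses at most $7^t$ blocks, all distinct. The identity network occurs once, and it cancels in $\widehat T_0-\widehat T_t$. Every other network arises from the cube by repeatedly replacing a vertex with a network whose root is deleted.

Such a replacement preserves $3$-edge-connectivity. Let $V_1$ be the new vertices and $V_2$ the old ones, and write $\partial$ for the edge boundary. Then $|\partial V_1|=3$, and contracting either $V_i$ gives a $3$-edge-connected graph. So every nonempty subset of $V_1$ or of $V_2$ has at least three boundary edges. If neither $U$ nor its complement is contained in one of the $V_i$, submodularity gives
\[
|\partial U|+3\ge|\partial(U\cap V_1)|+|\partial(V_2\setminus U)|\ge6 .
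\]
Finally, a $3$-edge-connected cubic graph with at least four vertices is $3$-connected. After deleting any vertex $v\ge1$, the root therefore still lies on a cycle.

\medskip\noindent\textbf{Order $d=3$: approximation.}
Put $T_0=K/B$ and $T_{t+1}=T_t-\mathsf C(T_t)$. Then $K-F(K)=\frac B{\tau+1}\sum_{t\le\tau}T_t$.

Let $T$ be a real tensor whose three unfoldings have norm at most $1$, and let $S_1,\dots,S_p$ be its matrix slices along the first mode. The cube consists of two four-cycles joined by four edges of colour $1$. Hence the slices of $\mathsf C(T)$ are $\mathsf AS_1,\dots,\mathsf AS_p$, where
\[
\mathsf AZ=\sum_{a,b,c}\langle Z,S_aS_b^\top S_c\rangle\,S_aS_b^\top S_c .
\]
The operator $\mathsf A$ is positive semidefinite. The unfolding bounds say that $\sum_b\langle Z,S_b\rangle^2\le\|Z\|_F^2$, $\sum_aS_aS_a^\top\preceq I$ and $\sum_cS_c^\top S_c\preceq I$. They give
\[
\langle Z,\mathsf AZ\rangle=\sum_{a,b,c}\langle S_cZ^\top S_a,S_b\rangle^2\le\sum_{a,c}\|S_cZ^\top S_a\|_F^2\le\|Z\|_F^2 .
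\]
So $I-\mathsf A$ is a contraction, and the first unfolding of $T-\mathsf C(T)$ has norm at most $1$. By the symmetry of the cube, the same holds for the other two. By induction, all $T_t$ have unfoldings of norm at most $1$.

Fix a unit vector $u$ and let $Z=T(u)=\sum_au_aS_a$. Contracting the array $(\langle Z,S_aS_b^\top S_c\rangle)_{a,b,c}$ with $u^{\otimes3}$ shows that
\[
\langle Z,\mathsf AZ\rangle\ge\langle Z,ZZ^\top Z\rangle^2\ge\|Z\|_{\rm op}^8 .
\]
Since $0\preceq\mathsf A\preceq I$, it follows that
\[
\|T_{t+1}(u)\|_F^2\le\|T_t(u)\|_F^2-\|T_t(u)\|_{\rm op}^8 .
\]
Therefore $\sum_t\|T_t(u)\|_{\rm op}^8\le1$ for every $u$. H\"older's inequality gives $\|K-F(K)\|\le B(\tau+1)^{-1/8}$, and $\tau+1\ge c\log(2+1/\delta)$.\qed

\subsection{A Normalization for the Lower Bounds}\label{app:norm}

Let an estimator have risk $\epsilon\le1$ over $\cL_p$ or $\cF_p$. On both classes $\|K\|\le C$. Since $\|T\|\ge p^{-d/2}\|T\|_F$, we may replace any output of Frobenius norm above $R=C'p^{d/2}$ by zero without increasing the loss.

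Next, randomly permute and rotate the sample, rotate the output back, and average over all internal randomness. This gives a function $A$ of $n$ observations that is symmetric and $O(p)$-equivariant. It has risk at most $\epsilon$, and $\|A\|_F\le R$. If the original estimator runs in polynomial time, then $A$ can be evaluated to inverse-polynomial accuracy in polynomial time by Monte Carlo averaging.

For a polynomial estimator with $\risk_2=\epsilon$, omit the first operation. Then $A$ is still a polynomial, and $\E_Q\|A\|_F^2\le R^2$.

In either case put
\[
g(x)=\E_Q[A\mid X_1=x]-\E_QA .
\]
Lemma~\ref{lem:linear} shows that this linear part carries almost no signal.

\subsection{Proof of Theorem~\ref{thm:range}}

Suppose that $\epsilon=o(\delta^2)$. Put $M=\lfloor\sqrt\gamma\rfloor$ and $N=Mn\le p^{d/2}/(\log p)^{8.5d}$. By fact 3, Conjecture~\ref{conj:A} applies to $N$ observations. We construct a test that contradicts it.

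\medskip\noindent\textbf{Step 1: The statistic.}
Choose $n$ of the $N$ observations at random. Keep each with probability $t$, and otherwise replace it by a fresh Gaussian vector. Let $A_t$ be the average of $A$ over this procedure.

Let $A^{(j)}$ be the kernel of order $j$ in the Hoeffding decomposition of $A$ under $Q$. Then
\[
A_t=\sum_{j=0}^nt^jV_j,\qquad V_j=\binom nj\binom Nj^{-1}\sum_{S\subseteq[N],\,|S|=j}A^{(j)}(X_S).
\]
In particular $V_1=\frac nN\sum_ig(X_i)$. Under $Q$, the $V_j$ are orthogonal and $\sum_jM^j\E\|V_j\|_F^2\le R^2$.

Fix a constant $t_0>0$ such that $(1-t)Q+tP_u$ has density in $[2/3,4/3]$ for $t\le t_0$. Let $D=\lceil C/\delta\rceil$. Interpolation at the Chebyshev extrema $t_i\in[0,t_0]$ gives weights $w_i$ such that $\sum_iw_if(t_i)=f'(0)$ for all polynomials of degree at most $D$. These weights satisfy $\sum_i|w_i|=2D^2/t_0$. Put
\[
\Delta=\sum_iw_iA_{t_i}-V_1 .
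\]
In polynomial time we can estimate $\Delta$ within $1/p^2$, with probability tending to one. Reject if the estimate has Frobenius norm above $1/p$.

\medskip\noindent\textbf{Step 2: The null.}
Only the $V_j$ with $j>D$ occur in $\Delta$. So $\E_Q\|\Delta\|_F^2\le CD^4M^{-D}R^2\le p^{-4}$ when the constant in $D$ is large. The type I error tends to zero.

\medskip\noindent\textbf{Step 3: The alternative.}
Under $P_u$, the procedure feeds $A$ an i.i.d.\ sample from $(1-t)Q+tP_u$. This law has Gaussian moments below order $d$, so its cumulant tensor is $t\lambda u^{\otimes d}$. By Jensen's inequality,
\[
\E\Big\|\sum_iw_iA_{t_i}-\lambda u^{\otimes d}\Big\|\le CD^2\epsilon\to0 .
\]
Take a unit vector $v\perp u$ and put $\Theta=\Re(u+iv)^{\otimes d}$. This tensor is traceless, $\langle u^{\otimes d},\Theta\rangle=1$, and $|\langle T,\Theta\rangle|\le2^d\|T\|$ for all $T$. By fact 1 and Lemma~\ref{lem:linear}, $\E|\langle V_1,\Theta\rangle|\le C\epsilon/\gamma$. Thus $\langle\Delta,\Theta\rangle\to\lambda$ in probability, uniformly in $u$. The type II error tends to zero.\qed

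\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Let $D_0=\lceil\log^2p\rceil$, and let $A^\circ$ be the projection of $A$ onto polynomials of degree at most $D_0$ under $Q^{\otimes n}$. In part 1 we have $A^\circ=A$. In part 2, Lemma~\ref{lem:calib} shows that $A^\circ$ and $A$ have the same mean, up to $3/p$, under all laws used below. For centered $h_1,\dots,h_j\in L^2(Q)$, define
\[
\mu_j(h_1,\dots,h_j)=\binom nj\E_Q\Big[A^\circ\prod_{i\le j}h_i(X_i)\Big].
\]
The mean of $A^\circ$ under the density $1+h$ is $\sum_{j\le D_0}\mu_j(h,\dots,h)$.

\medskip\noindent\textbf{Step 1: A two-sided family.}
Let $J=2d+8$. The Hermite polynomials $H_l$ are linearly independent on $[-1,1]$. So there is a function $\psi_0$ with $|\psi_0|\le1/3$ that is orthogonal to $H_0,H_2,H_3,\dots,H_J$ but not to $H_1$. Put $\psi=\U_{1/4}\psi_0$ and $h(x)=\prod_{l\le d}\psi(x_l)$. Then $h$ is the sum of
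\[
h_0(x)=\lambda_0x_1\cdots x_d,\qquad 0<|\lambda_0|\le1,
\]
and of Hermite components of degree at least $d+J$. For $|t|\le1$, the law with density $1+th$ lies in $\cL_p\cap\cF_p$. It has the form $\U_{1/4}P$ for a $d$-model $P$.

Let $\Theta$ be the symmetrization of $e_1\otimes\dots\otimes e_d$, which is traceless. Put $\phi_j=\langle\mu_j(h,\dots,h),\Theta\rangle$. The risk bound gives
\begin{equation}\label{eq:bias}
\Big|\sum_{j\le D_0}t^j\phi_j-t\lambda_0\Big|\le\epsilon+3/p,\qquad|t|\le1 .
\end{equation}
We have $|\phi_0|\le\epsilon$. The part of $h$ above degree $D_0$ has norm at most $4^{-D_0}$, so Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:phi1}
|\phi_1|\le C\epsilon/\gamma+nR4^{-D_0}=C\epsilon/\gamma+o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: Higher coefficients.}
Let $f$ be a symmetric function of the first $d$ coordinates of $j$ observations. Suppose that $f$ is centered in each observation, has norm at most $1$, and has no Hermite components below degree $l$. By symmetry and equivariance, with $O$ a Haar matrix,
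\[
\binom nj\E_Q\langle A^\circ f,\Theta\rangle
=\E_Q\Big\langle A^\circ,\ \E_O\sum_{|S|=j}f(OX_S)\,(O^\top)^{\otimes d}\Theta\Big\rangle .
\]
Different sets $S$ give orthogonal terms. By Cauchy--Schwarz and \eqref{eq:overlap} below, the absolute value is at most $Rn^{j/2}(Cl/p)^{l/4}$.

Apply this to $f=h^{\otimes j}$ with $l=dj$, and to $f=h^{\otimes j}-h_0^{\otimes j}$ with $l=dj+J$. Write $\phi_j^0=\langle\mu_j(h_0,\dots,h_0),\Theta\rangle$. When $\gamma$ exceeds a large power of $\log p$, we obtain
\begin{equation}\label{eq:tail}
|\phi_j|\le R\gamma^{-j/4},\qquad|\phi_j-\phi_j^0|\le\gamma^{-j/4}/p,\qquad1\le j\le D_0 .
\end{equation}
For $D=\lceil C/\delta\rceil$ with $C$ large, it follows that $\sum_{j>D}|\phi_j|\le1/p$.

\medskip\noindent\textbf{Step 3: Conclusion.}
The polynomial $\sum_{j\le D}t^j\phi_j-t\lambda_0$ is bounded by $\epsilon+4/p$ on $[-1,1]$. Bernstein's inequality for polynomials bounds its derivative at zero:
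\[
|\phi_1-\lambda_0|\le D(\epsilon+4/p).
\]
With \eqref{eq:phi1}, this gives $\epsilon\ge c/D\ge c'\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:subg}}

Let $\epsilon\le1$ now be the risk over $\cF_p$. Steps 1 and 2 of Appendix~\ref{app:rate} still apply. We will show that
\begin{equation}\label{eq:goal}
\sum_{j=2}^D|\phi_j^0|=o(1).
\end{equation}
Then \eqref{eq:bias} at $t=1$, together with \eqref{eq:phi1} and \eqref{eq:tail}, gives $|\lambda_0|\le C\epsilon+o(1)$, as required.

To prove \eqref{eq:goal}, we expand $\mu_j$ over graphs and find dense subgraphs in each graph. We then construct sub-Gaussian laws under which those subgraphs receive a large weight.

\medskip\noindent\textbf{Step 1: Graph expansion.}
Fix $2\le j\le D$. For vectors $y_1,\dots,y_d$, let $\mathsf H(y)$ be the Hermite component of degree $d$ of $x\mapsto\prod_l\langle y_l,x\rangle$. The form
\[
\big\langle\mu_j(\mathsf H(y^1),\dots,\mathsf H(y^j)),\,y^0_1\otimes\dots\otimes y^0_d\big\rangle
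\]
is multilinear and $O(p)$-invariant in the $d(j+1)$ vectors $y^v_l$. By the first fundamental theorem of invariant theory, it equals
\[
\sum_{\mathfrak m}c_{\mathfrak m}\prod_{\{y,y'\}\in\mathfrak m}\langle y,y'\rangle,
\]
where $\mathfrak m$ ranges over perfect matchings of the arguments. There are at most $D_0^{Cj}$ matchings. Each defines a $d$-regular multigraph on $\{0,\dots,j\}$. In $\phi_j^0$ the arguments at every vertex are orthonormal, so matchings with a loop contribute zero. Hence
\begin{equation}\label{eq:sum}
|\phi_j^0|\le D_0^{Cj}\max_{\mathfrak m\text{ loopless}}|c_{\mathfrak m}| .
\end{equation}

\medskip\noindent\textbf{Step 2: Dense subgraphs.}
Fix a loopless $\mathfrak m$. The graph induced on $\{1,\dots,j\}$ has $d(j-1)/2$ edges. It contains a connected subgraph of minimum degree at least $d/2$. Otherwise we could delete $j-1$ vertices in turn, each of degree below $d/2$, and no edges would remain.

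For $d\le4$ any cycle is such a subgraph, and there are many disjoint ones. The cycle space has dimension at least $(j-1)/2$, and deleting a vertex lowers this dimension by at most $d$. By the Erd\H os--P\'osa theorem \cite{EP}, a multigraph with at most $\nu$ disjoint cycles becomes a forest after the deletion of $O(\nu\log(\nu+1))$ vertices.

We may therefore choose $\nu$ vertex-disjoint connected subgraphs of minimum degree at least $d/2$. Here $\nu\ge1$ always, and $\nu\ge cj/\log j$ if $d\le4$. Call their edges \emph{thick} and all other edges \emph{thin}.

\medskip\noindent\textbf{Step 3: Sub-Gaussian laws.}
Let $s=\lfloor\gamma^{1/(8d)}\rfloor$. Assign a coordinate $x_e$ to each thin edge, and coordinates $x_{e,1},\dots,x_{e,s}$ to each thick edge. All these coordinates are distinct, and there are $r\le d(j+1)s\le\gamma^{1/(4d)}$ of them. For a vertex $v$ of a chosen subgraph, put
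\[
f_v=\Big(\sum_{i\le s}\prod_{e\ni v\text{ thick}}x_{e,i}\Big)\prod_{e\ni v\text{ thin}}x_e .
\]
For the other vertices $v\ge1$, put $f_v=\prod_{e\ni v}x_e$. Let $\Theta_{\mathfrak m}$ be the tensor product of the basis vectors assigned to the edges at $0$.

Expand $\langle\mu_j(f_1,\dots,f_j),\Theta_{\mathfrak m}\rangle$ multilinearly. A term vanishes unless the index $i$ is constant on each chosen subgraph. In that case only the matching $\mathfrak m$ contributes. Hence
\begin{equation}\label{eq:amp}
\langle\mu_j(f_1,\dots,f_j),\Theta_{\mathfrak m}\rangle=c_{\mathfrak m}s^\nu .
\end{equation}

For $v$ in a chosen subgraph, define
\[
\chi_0=\tfrac13\prod_{e\ni v\text{ thin}}\operatorname{sign}x_e,\qquad
\chi_i=\tfrac13\prod_{e\ni v\text{ thick}}\operatorname{sign}x_{e,i}\quad(1\le i\le s).
\]
For the other vertices use only $\chi_0=1/3$ and $\chi_1=\frac13\prod_{e\ni v}\operatorname{sign}x_e$. With $\sigma$ a uniform sign, define the probability densities
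\[
1+h_v^\pm=\E_\sigma(1\pm\sigma\chi_0)\prod_{i\ge1}(1+\sigma\chi_i)
=\sum_{|I|\text{ even}}\chi_I\pm\chi_0\sum_{|I|\text{ odd}}\chi_I ,
\]
where $\chi_I=\prod_{i\in I}\chi_i$ and $I$ ranges over sets of positive indices.

Given $\sigma$, the law is a product of blocks with densities in $[2/3,4/3]$, and its mean has norm at most $1$. By the log-Sobolev inequality it is sub-Gaussian with an absolute constant, whatever $s$ is.

Each $\chi_i$ with $i\ge1$ involves at least $d/2$ coordinates. So every nonconstant term of the density is odd in at least $d$ coordinates, and these laws are $r$-models. The lowest Hermite component of $h_v^+-h_v^-$ is $c_1f_v$, where $c_1=\frac29(2/\pi)^{d/2}$.

\medskip\noindent\textbf{Step 4: Extracting the coefficient.}
For $t\in[0,1/(2j)]^{2j}$ and $\rho\in[0,\rho_0]$, let $P(t,\rho)$ have density $1+\sum_{v,\pm}t_v^\pm\,\U_\rho h_v^\pm$. It is a smoothed mixture of the laws above and $Q$. For a small absolute constant $\rho_0\le1/4$ it belongs to $\cF_p$, since it is centered and its variance proxy is at most $1+C\rho^2$.

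Lemma~\ref{lem:calib} and the risk bound show that
\[
\Phi(t,\rho)=\langle\E_{P(t,\rho)}A^\circ,\Theta_{\mathfrak m}\rangle
\]
is bounded by a constant. It is a polynomial of degree at most $D_0$ in each variable. By \eqref{eq:amp},
\[
\partial_\rho^{dj}\prod_{v=1}^j\big(\partial_{t_v^+}-\partial_{t_v^-}\big)\Phi\,\Big|_{t=0,\rho=0}=(dj)!\,j!\,c_1^j\,c_{\mathfrak m}s^\nu .
\]
By Markov's inequality for polynomials, each derivative increases the supremum by a factor at most $CjD_0^2$. Thus $|c_{\mathfrak m}|\le D_0^{Cj}s^{-\nu}$. With \eqref{eq:sum}, this yields
\[
|\phi_j^0|\le D_0^{C_1j}s^{-\nu_j},
\]
where $\nu_j=cj/\log j$ for $d\le4$ and $\nu_j=1$ for $d\ge5$.

For $d\le4$ we have $\log j\le2\log\log p$. For $d\ge5$ we use $j\le D\le C\log p/\log\gamma$. In both cases the hypothesis on $\gamma$, with a large constant, gives $\nu_j\log s\ge(C_1+1)j\log D_0$. So $|\phi_j^0|\le D_0^{-j}$, which proves \eqref{eq:goal}.\qed

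\section{Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:moments}
Let $P\in\cL_p$, $1\le r\le d$ and $q\ge2$. For every tensor $T$ of order $r$,
\[
\big\|\langle T,Y^{\otimes r}-\E Y^{\otimes r}\rangle\big\|_{L^q}\le Cq^{r/2}\|T\|_F .
\]
Every unfolding of $K$ has operator norm at most a constant $B$.
\end{lemma}

\begin{proof}
The log-Sobolev inequality implies $\|f-\E f\|_{L^q}\le C\sqrt q\,\|\,|\nabla f|\,\|_{L^q}$ \cite{AS,AW}. Assume that $T$ is symmetric. The partial derivatives of $\langle T,Y^{\otimes r}\rangle$ are $r\omega^j\langle T(e_a),Y^{\otimes(r-1)}\rangle$. They are constant if $r=1$, and centered by \eqref{eq:good} otherwise. Induction and Minkowski's inequality prove the first claim.

For $T$ of order $r<d$ and $T'$ of order $d-r$, we have
\[
d\,\langle K,T\otimes T'\rangle=\E\langle T,Y^{\otimes r}\rangle\langle T',Y^{\otimes(d-r)}\rangle .
\]
Cauchy--Schwarz proves the second claim.
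\end{proof}

\begin{lemma}\label{lem:flat}
Let $\mathcal A$ be a linear map from order-$d$ tensors to complex matrices with at most $p^b$ rows and columns. For $I\subseteq[d]$, let $\mathcal A^I$ be the block matrix with blocks $\mathcal A(e_{a_1}\otimes\dots\otimes e_{a_d})$, where the indices in $I$ label block rows and the others label block columns. Let $\widehat K_1$ be a block estimator of size $m\le p^{d/2}$ from $P\in\cL_p$, and let $q\ge C(b+1)\log p$ be an integer. Then
\[
\big\|\,\|\mathcal A(\widehat K_1-K)\|_{\rm op}\big\|_{L^{2q}}\le(Cq)^d\max_Iw_I\|\mathcal A^I\|_{\rm op},
\]
where $w_I=m^{-1/2}$ if $I\in\{\varnothing,[d]\}$ and $w_I=m^{-1}$ otherwise.
\end{lemma}

\begin{proof}
For a random matrix $f$, write $|f|_{2q}=(\E\operatorname{tr}(ff^*)^q)^{1/(2q)}$. Under a Poincar\'e inequality with constant $\alpha$, \cite[Theorem 7.1]{HT} applied to the Hermitian dilation gives
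\[
|f-\E f|_{2q}\le Cq\max\{|\nabla^{\rm row}f|_{2q},|\nabla^{\rm col}f|_{2q}\}.
\]
Here the partial derivatives of $f$ are arranged as a block row or a block column.

Apply this $d$ times, starting from $f=\mathcal A(\widehat K_1-K)$. Derivatives of orders $1,\dots,d-1$ are centered, by \eqref{eq:good}. Index the real variables by $(i,j,a)$, meaning coordinate $a$ of the $j$th observation in the $i$th copy of $\xi$. The derivative of order $d$ has blocks
\[
\frac{\omega^{j_1+\dots+j_d}}{dm}\,\mathbf 1_{\{i_1=\dots=i_d\}}\sum_{\sigma\in S_d}\mathcal A(e_{a_{\sigma(1)}}\otimes\dots\otimes e_{a_{\sigma(d)}}).
\]
In any arrangement into rows and columns, the factor indexed by the $j$'s has norm $d^{d/2}$. The factor indexed by the $i$'s has norm $\sqrt m$ if all of them lie on one side, and $1$ otherwise. The last factor is a sum of $d!$ matrices $\mathcal A^I$. All dimensions are at most $e^q$, so Schatten and operator norms agree up to a constant.
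\end{proof}

\begin{lemma}\label{lem:linear}
In the setting of Appendix~\ref{app:norm}, every traceless symmetric tensor $\Theta$ satisfies
\[
\E_Q|\langle g(X),\Theta\rangle|\le C\epsilon\,p^{-d/2}\|\Theta\|_F .
\]
\end{lemma}

\begin{proof}
Put $\hat x=x/|x|$. By equivariance, $g(x)$ is a linear combination of tensor products of copies of $\hat x$ and $I_p$, with coefficients depending only on $|x|$. Terms containing $I_p$ vanish against traceless tensors. So $\langle g(x),\Theta\rangle=a(|x|)\langle\hat x^{\otimes d},\Theta\rangle$.

Taking the traceless tensor $\Re(\hat x+iv)^{\otimes d}$, with $v\perp x$ a unit vector, shows that $|a(|x|)|\le2^d\|g(x)\|$. Jensen's inequality gives $\E_Q\|g(X)\|\le2\epsilon$. Finally, $|X|$ and $\hat X$ are independent, and $\E\langle\hat X^{\otimes d},\Theta\rangle^2\le d!\,p^{-d}\|\Theta\|_F^2$.
\end{proof}

We use the following standard facts about Hermite expansions. Let $O,O'$ be independent Haar matrices, and let $\theta\le1$ be the operator norm of the upper left $r\times r$ block of $O'O^\top$. Suppose that $f$ depends on the first $r$ coordinates of each observation and has no Hermite components below degree $l$. Then, for $q\ge2$,
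\begin{equation}\label{eq:overlap}
|\E_Qf(OX)f(O'X)|\le\theta^l\,\E_Qf^2,\qquad\|\theta\|_{L^q}\le Cr\sqrt{q/p}.
\end{equation}
The first bound is Mehler's formula. The second follows by bounding $\theta$ by the Frobenius norm of the block.

\begin{lemma}\label{lem:ldlr}
The hidden version of an $r$-model satisfies $\|L_{\le D}\|^2\le2$ if $\gamma\ge C(r^2D)^d$. Here $C$ also depends on the sub-Gaussian norm of the model.
\end{lemma}

\begin{proof}
Let $h_l$ be the Hermite component of degree $l$ of the density. It vanishes for $1\le l<d$. With $X\sim P_0$ and an independent $G\sim N(0,I_r)$,
\[
\E_Qh_l^2=\frac1{l!}\|\E(X+iG)^{\otimes l}\|_F^2\le\frac{(Crl)^l}{l!}\le(C'r)^l .
\]
Expand the likelihood ratio over subsets of the observations. By \eqref{eq:overlap} and Minkowski's inequality,
\[
\|L_{\le D}\|^2\le\sum_{j=0}^Dn^j\,\E\Big(\sum_{l=d}^D(Cr\theta)^l\Big)^j
\le\sum_{j=0}^Dn^j\Big(\sum_{l\ge d}(Cr^2D/\sqrt p)^l\Big)^j .
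\]
Since $\gamma\le p^{d/2}$, the hypothesis makes the inner sum at most $2(Cr^2D)^dp^{-d/2}\le1/(2n)$.
\end{proof}

\begin{lemma}\label{lem:calib}
Assume Conjecture~\ref{conj:B}, and let $\gamma\ge(\log p)^C$. Let $A$ come from a polynomial-time estimator as in Appendix~\ref{app:norm}, and let $A^\circ$ be its projection onto degree $D_0=\lceil\log^2p\rceil$. For all large $p$,
\[
\|\E_{\U_{1/4}P}(A-A^\circ)\|_F\le3/p,
\]
uniformly over $r$-models $P$ with $r\le\gamma^{1/(4d)}$ and a given sub-Gaussian bound.
\end{lemma}

\begin{proof}
Put $f=\U_{1/2}(A-A^\circ)$ and $P'=\U_{1/2}P$. The mean in question is $\E_{P'}f$. Since $\|f\|_F$ is rotation invariant, its law under $P'$ equals its law under the hidden version of $P'$.

Under the null, $\E\|f\|_F^2\le4^{-D_0}R^2=p^{-\omega(1)}$. Under the alternative, Lemma~\ref{lem:ldlr} and Gaussian hypercontractivity give
\[
\E\|\U_{1/2}A^\circ\|_F^2\le\|L_{\le2D_0}\|\,\big(\E_Q\|\U_{1/2}A^\circ\|_F^4\big)^{1/2}\le2R^2 .
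\]
So $\E_{P'}\|f\|_F^2\le CR^2$.

The polynomial $A^\circ$ has $\exp(O(\log^3p))$ Hermite coefficients. Under either hypothesis, the corresponding Hermite polynomials have second moments at most $\exp(O(\log^3p))$. Monte Carlo averaging therefore computes $f$ in time $\exp(O(\log^3p))$, with mean-square error $p^{-\omega(1)}$ under both hypotheses.

Reject when the computed norm exceeds $1/p$. This test has type I error $p^{-\omega(1)}$. By Lemma~\ref{lem:ldlr} and Conjecture~\ref{conj:B}, its power is $p^{-\omega(1)}$. Cauchy--Schwarz gives $\E_{P'}\|f\|_F\le2/p+CR\,p^{-\omega(1)}$. The test does not depend on $P$, so applying this to a worst-case sequence of models gives uniformity.
\end{proof}

\end{document}
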